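# Finite-strain plasticity without gradient regularization: global viscoplastic solutions and a rate-independent counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence for large data in quasistatic finite-strain viscoplasticity with the decomposition $\nabla y=F_eP$, in every dimension. The model contains no derivative of $P$, no second gradient of $y$ and no mollification, and $P$ need not be compatible. The solutions are functions, not measures. They satisfy the flow rule almost everywhere and the energy equality. We also show that the corresponding statement for rate-independent energetic solutions is false.

## 1. Introduction

### 1.1 Previous results

The energy of finite plasticity is
$$\int_\Omega W(\nabla y\,P^{-1})+H(P)\,dx,\qquad \det P=1 .$$
Its sublevels give only weak compactness of $\nabla y$ and $P$, which does not identify the product $\nabla yP^{-1}$. Global existence theorems therefore regularize the model.

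* Mainik and Mielke [MM] construct rate-independent energetic solutions when the energy controls $\nabla P$.
* Mielke, Rossi and Savaré [MRS] treat viscoplasticity when the energy controls $\nabla P$ in $L^r$, $r>d$. They obtain an energy-dissipation inequality. They obtain the flow rule and the energy equality after adding a further term $\eta\widetilde W(\nabla y)$ of high growth.
* Recent work such as [FKMV] still uses higher gradients. Section 4 of [SV] surveys the situation.

Without gradient terms there are existence results for incremental problems [Mi, St], and short-time results for related models [Ne, ABD]. Kružík, Melching and Stefanelli [KMS] obtain a global rate-independent evolution. They assume that $\operatorname{curl}P=0$ and that the intermediate configurations are uniform Jones domains. Their solutions satisfy semistability and an energy inequality. For incompatible $P$, incremental problems are known to develop microstructure [OR, CHM].

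We ask whether evolutions exist with neither a gradient term nor compatibility.

### 1.2 Existence for viscoplasticity

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Write $\mathbb M=\mathbb R^{d\times d}$ and $\langle F\rangle=(1+|F|^2)^{1/2}$. We assume throughout:

**(W)** $W\in C^1(\mathbb M)$. For some $p\ge2$ and $c,C>0$, the function $W-c\langle\cdot\rangle^p$ is quasiconvex, and
$$W(F)\ge c|F|^p-C,\qquad |DW(F)-DW(F')|\le C(\langle F\rangle+\langle F'\rangle)^{p-2}|F-F'|.$$

**(H)** $H\in C^2(\mathbb M)$.

**(R)** The dual dissipation potential $R^*:\mathbb M\to[0,\infty)$ is convex and $C^1$, with $R^*(0)=0$. Its gradient $G=DR^*$ is trace-free, and for some $m\ge 2$,
$$|G(S)-G(S')|\le C(\langle S\rangle+\langle S'\rangle)^{m-2}|S-S'|.$$
We denote the convex conjugate of $R^*$ by $R$.

For example, (W) holds for $\varepsilon\langle F\rangle^p$ plus any nonnegative polyconvex polynomial of degree at most $p$. Frame-indifferent energies with non-unique minimizers are allowed.

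Define
$$\Psi(F,P)=W(FP^{-1})+H(P)+\eta\langle F\rangle^q,\qquad I(t,y,P)=\int_\Omega\Psi(\nabla y,P)\,dx+\Phi(y)-\ell(t)y .$$
The driving force is the Mandel stress minus the backstress:
$$\Sigma(F,P)=F_e^{\mathsf T}DW(F_e)-DH(P)P^{\mathsf T},\qquad F_e=FP^{-1}.$$
We say that there is *polynomial hardening* if $DH$ has polynomial growth and $H(P)\ge c|P^{-1}|^{2pm}-C$ on $SL(d)$. We treat three cases.

**(A) Bounded plastic rates.** $G$ is bounded and globally Lipschitz, $\eta=0$, $\Phi=0$ and $q=p$. No hardening is required.

**(B) Power laws.** There is polynomial hardening, $\Phi=0$, $\eta>0$ is arbitrary, and $q\ge q_0$. The exponent $q_0$ depends only on $d,p,m$ and the growth exponent of $DH$.

**(C) Constraints and locking.** There is polynomial hardening or $G$ is bounded, and $\eta=0$, $q=p$. The functional $\Phi:\mathcal Y\to[0,\infty]$ is weakly sequentially lower semicontinuous and not identically $\infty$. For some $L$, the condition $\Phi(y)<\infty$ implies $\|\nabla y\|_\infty\le L$.

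The admissible deformations are $\mathcal Y=y_D+X\subset W^{1,q}(\Omega;\mathbb R^d)$. Here $X\supset W_0^{1,q}$ is a closed subspace on which Poincaré's inequality holds.

**Theorem 1.** *Assume (A), (B) or (C). Let $T>0$, $\ell\in C^1([0,T];(W^{1,q})^*)$ and $P_0\in L^\infty(\Omega;SL(d))$. Then there are a bounded measurable map $y:[0,T]\to\mathcal Y$ and a Lipschitz map $P:[0,T]\to L^2(\Omega;\mathbb M)$, with $\det P=1$ and $P(0)=P_0$, such that*
$$y(t)\text{ minimizes }I(t,\cdot,P(t))\text{ on }\mathcal Y\quad\text{for every }t,\tag{1}$$
$$\dot PP^{-1}=G(\Sigma(\nabla y,P))\quad\text{a.e. in }(0,T)\times\Omega,\tag{2}$$
*and, for every $t$,*
$$I(t,y(t),P(t))+\int_0^t\!\!\int_\Omega\Sigma(\nabla y,P):\dot PP^{-1}=I(0,y(0),P_0)-\int_0^t\dot\ell(s)y(s)\,ds.\tag{3}$$

Case (A) uses the unmodified energy of finite plasticity. It includes the Bodner–Partom law with fixed hardness. It also includes
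$$R(V)=R_0(V)+\tfrac\varepsilon2|V|^2\ \text{ for }|V|\le1/\varepsilon,\qquad R(V)=\infty\ \text{ otherwise},\tag{4}$$
for every $\varepsilon>0$ and every convex, lower semicontinuous, rate-independent isochoric potential $R_0\ge0$.

Cases (B) and (C) include the Perzyna and Norton laws $R^*(S)=\frac1m(|\operatorname{dev}S|-\sigma_0)_+^m$ and power-law crystal plasticity. The first-order term in (B) is the device that [MRS] uses in addition to $\nabla P$.

In (C), $\Phi$ may include $\int h(\det\nabla y)=\int h(\det F_e)$ for any convex lower semicontinuous $h:\mathbb R\to[0,\infty]$, together with the Ciarlet–Nečas condition. Thus (C) covers blow-up under compression, incompressibility and non-interpenetration, with an arbitrarily large locking bound $L$.

To my knowledge, Theorem 1 is the first global existence theorem for multidimensional multiplicative viscoplasticity with a purely local energy.

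### 1.3 Non-existence for rate-independent plasticity

Let $\Omega=(0,1)^2$ and consider a single slip system, $P_\gamma=\mathrm{Id}+\gamma\,e_1\otimes e_2$. A state is a pair $(y,\gamma)\in W^{1,1}\times L^1$ with $y_2=0$ on $\{x_2=0\}$ and $\int_0^1y_1(0,x_2)\,dx_2=0$. A vertical traction of size $t$ on the top edge gives the energy
$$\mathcal E(t,y,\gamma)=\int_\Omega W(\nabla yP_\gamma^{-1})+H(P_\gamma)-t\,\partial_2y_2\,dx.$$
The yield stress is $1/5$. An *energetic solution* on $[t_0,t_1]$ satisfies, for all $t$ and all states $(\hat y,\hat\gamma)$,
$$\mathcal E(t,y(t),\gamma(t))\le\mathcal E(t,\hat y,\hat\gamma)+\tfrac15\|\hat\gamma-\gamma(t)\|_1,\tag{S}$$
$$\mathcal E(t,y(t),\gamma(t))+\tfrac15\operatorname{Var}_{L^1}(\gamma;[t_0,t])=\mathcal E(t_0,y(t_0),\gamma(t_0))-\int_{t_0}^t\!\int_\Omega\partial_2y_2 .\tag{E}$$
The power $\int_\Omega\partial_2y_2$ is required to be integrable in time.

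**Theorem 2.** *There exist*

* *a polyconvex, frame-indifferent, isotropic $W$ that satisfies (W) with $p=4$ and vanishes exactly on $SO(2)$, and*
* *a convex $H\in C^2$ of sixth-order growth,*

*with the following property. The elastic evolution $y(t)=(x_1,(1+t)x_2)$, $\gamma=0$ is an energetic solution on $[0,1]$. For no $\varepsilon>0$ is there an energetic solution on $[1,1+\varepsilon]$ starting from its final state. This remains true if "$=$" in (E) is weakened to "$\le$".*

These densities and this dissipation satisfy the constitutive hypotheses of [KMS]. So those hypotheses do not give energetic solutions once compatibility is dropped. Theorem 1 solves the same boundary value problem for every potential (4).

**Scope.** Theorem 1 does not cover unbounded rates when $\eta=0$ and there is no locking. It covers determinant constraints only in case (C). Theorem 2 concerns global stability and does not exclude local notions of rate-independent solution.

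### 1.4 Method

We show that the variance $a(t,x)$ of the Young measure of approximate plastic strains remains zero. The main estimate says that minimizing deformations cannot oscillate more than the plastic strain does. Formally it gives $\partial_ta\le C\langle\nabla y\rangle^qa$, with a coefficient that is only integrable.

Propagation of compactness is an idea from fluid mechanics and viscoelasticity [LM, FD]. The logarithm used to handle the integrable coefficient is in the spirit of [CD]. Lipschitz truncation at a well-chosen level goes back to Acerbi and Fusco [AF]. The identification of the flow rule by a chain rule for the reduced energy follows [MRS]. Lemma 7 is a transition-layer estimate of the type introduced by Ball and James [BJ].

## 2. Preliminaries

We use three standard facts about Young measures; see [KP, FMP].

**(Y1)** A sequence $w_n$ bounded in $L^1$ has a subsequence generating probability measures $\nu_x$. For a Carathéodory function $\theta$ bounded below,
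$$\liminf\int\theta(x,w_n)\,dx\ge\iint\theta\,d\nu_x\,dx .$$
If instead $\theta(\cdot,w_n)$ is equi-integrable, the integrals converge to the right side. Perturbations tending to zero in measure do not change $\nu$. The $\nu_x$ are Dirac masses if and only if $w_n$ converges in measure.

**(Y2)** If $y_n\rightharpoonup y$ in $W^{1,q}$, then along a subsequence there are $v_n\rightharpoonup y$ in $W^{1,q}$ such that $|\nabla v_n|^q$ is equi-integrable and $\nabla v_n-\nabla y_n\to0$ in measure.

**(Y3)** If moreover $\nabla y_n$ generates $\mu_x$, then for a.e. $x$ the measure $\mu=\mu_x$ is a *gradient measure* with barycentre $A=\nabla y(x)$. By this we mean that $\mu$ has finite $q$-th moment and barycentre $A$, and that
$$\int\theta(F-A)\,d\mu(F)\ge\inf\Big\{\int_{\mathbb T^d}\theta(\nabla u):\ u:\mathbb T^d\to\mathbb R^d\text{ Lipschitz}\Big\}$$
for all continuous $\theta$ with $|\theta|\le C\langle\cdot\rangle^q$. In particular, Jensen's inequality holds for quasiconvex functions of this growth.

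**Elementary estimates.** Put
$$f(F,P)=G(\Sigma(F,P))P,\qquad \omega_A(B)=\langle A\rangle^{q-2}|B|^2+|B|^q .$$
Since $q\ge2$,
$$\langle A+B\rangle^q-\langle A\rangle^q-q\langle A\rangle^{q-2}A:B\ge c\,\omega_A(B).\tag5$$
Integrating $DW(\cdot\,Q)Q^{\mathsf T}-DW(\cdot\,Q_*)Q_*^{\mathsf T}$ along the segment from $A$ to $F$ gives
$$\begin{aligned}&|W(FQ)-W(AQ)-W(FQ_*)+W(AQ_*)|\\&\qquad\le C(\langle A\rangle+|F-A|)^{p-1}|F-A|\,(1+|Q|+|Q_*|)^{p-1}|Q-Q_*|.\end{aligned}\tag6$$

For $P$ in a compact set $K\subset SL(d)$, the function $\Sigma$ has size $O(\langle F\rangle^p)$. Its local Lipschitz constants are $O(\langle F\rangle^{p-1})$ in $F$ and $O(\langle F\rangle^p)$ in $P$. Hence, for $P,P_*\in K$, we have $|f(A,P)|\le C_K\langle A\rangle^q$ and
$$|f(F,P)-f(A,P_*)|\le C_K\big(\langle A\rangle^{q-1}|F-A|+|F-A|^q+\langle A\rangle^q|P-P_*|\big).\tag7$$
In case (B) this uses $q\ge p(m-1)$. In case (C) we assert and use these bounds only for $|F|,|A|\le L$.

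Under polynomial hardening we add a constant to $H$ so that $H\ge1+c|P^{-1}|^{2pm}$ on $SL(d)$. Let $M=F_e^{\mathsf T}DW(F_e)$. Convexity of $R^*$ gives
$$DH(P):f(F,P)=G(\Sigma):(M-\Sigma)\le R^*(M)\le C\big(|F|^{2pm}+H(P)\big).\tag8$$

**Choice of $q_0$.** Extend all functions to $P\in\mathbb M$ by writing $(\operatorname{cof}P)^{\mathsf T}$ for $P^{-1}$. In case (B), the quantities
$$W(FP^{-1}),\quad H,\quad\partial_P\Psi,\quad\Sigma,\quad G(\Sigma),\quad f,\quad DH:f\tag9$$
are bounded by $C(1+|F|+|P|)^N$, with $N\ge1$ independent of $q$. On $SL(d)$ we have $|P|\le C|P^{-1}|^{d-1}$. Set
$$q_0=\max\{2pm,\ 4N(d-1)\}.$$

Call a family of fields $P:\Omega\to SL(d)$ *controlled* if $P^{-1}$ is bounded in $L^\infty$ in cases (A) and (C), or in $L^q$ in case (B). In case (B), the quantities (9) are bounded in $L^4$ when $F$ is bounded in $L^q$ and $P$ ranges over convex combinations of a controlled family. In all cases, $\Psi(F_n,P_n)$ is equi-integrable if $|F_n|^q$ is equi-integrable and $(P_n)$ is controlled.

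Let $\mathcal M(t,P)$ be the set of minimizers of $I(t,\cdot,P)$. For $P$ in a controlled family, $\Psi(\cdot,P(x))$ is quasiconvex and at least $c|F|^q-C$. By the direct method, using (Y1) and (Y3), the sets $\mathcal M(t,P)$ are nonempty. Comparison with a fixed deformation bounds them uniformly in $W^{1,q}$.

## 3. The oscillation estimate

The first lemma measures how much quasiconvexity is lost when $P$ oscillates. No smallness of $P-P_*$ is assumed.

**Lemma 3.** *Let $q=p$ and let $K\subset SL(d)$ be compact. There are $c,C>0$ such that*
$$\int_{\mathbb T^d}\big[W((A+\nabla u)P^{-1})-W(AP^{-1})\big]\ \ge\ c\int_{\mathbb T^d}\omega_A(\nabla u)-C\langle A\rangle^p\int_{\mathbb T^d}|P-P_*|^2$$
*for all $A\in\mathbb M$, $P_*\in K$, Lipschitz $u:\mathbb T^d\to\mathbb R^d$ and measurable $P:\mathbb T^d\to K$.*

*Proof.* Let $\omega(B)=|B|^2+|B|^p$ and
$$\psi(B,P)=\langle A\rangle^{-p}\big[W((A+\langle A\rangle B)P^{-1})-W(AP^{-1})\big].$$
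After rescaling $u$, we must show
$$\int\psi(\nabla u,P)\ge c\int\omega(\nabla u)-C\int|P-P_*|^2 .$$
The following hold with constants independent of $A$:

1. $c\,\omega(B)-C\le\psi(B,P)\le C(1+|B|^p)$, by (W).
2. $|\psi(B,P)-\psi(B,P_*)|\le C(1+|B|)^{p-1}|B|\,|P-P_*|$, by (6).
3. $\int\psi(\nabla v,P_*)\ge c\int\omega(\nabla v)$ for periodic Lipschitz $v$. This follows from (5) and the quasiconvexity of $F\mapsto W(FP_*^{-1})-c\langle FP_*^{-1}\rangle^p$.

For $\lambda\ge1$, let $E_\lambda$ be the set where the Hardy–Littlewood maximal function of $|\nabla u|$ exceeds $\lambda$. Off $E_\lambda$ the map $u$ is $C\lambda$-Lipschitz. Extend it to a $C\lambda$-Lipschitz map $u_\lambda$ on $\mathbb T^d$. Then $\nabla u_\lambda=\nabla u$ a.e. off $E_\lambda$. By property 1,
$$\int\psi(\nabla u,P)\ge\int\psi(\nabla u_\lambda,P)+c\int_{E_\lambda}\omega(\nabla u)-C\lambda^p|E_\lambda| .$$
By properties 2 and 3 and Young's inequality,
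$$\int\psi(\nabla u_\lambda,P)\ge c\int\omega(\nabla u_\lambda)-C\lambda^{2p-2}\int|P-P_*|^2 .$$
Therefore
$$\int\psi(\nabla u,P)\ge c\int\omega(\nabla u)-C\lambda^p|E_\lambda|-C\lambda^{2p-2}\int|P-P_*|^2.\tag{10}$$

The maximal theorem gives $\int_1^\infty\lambda^{p-1}|E_\lambda|\,d\lambda\le C\int|\nabla u|^p$. So for each $\lambda_0>1$, some $\lambda\in[1,\lambda_0]$ satisfies
$$\lambda^p|E_\lambda|\le \frac C{\log\lambda_0}\int|\nabla u|^p .$$
Fix $\lambda_0$, depending only on the constants, so that the middle term of (10) is absorbed by half of the first. ∎

We measure oscillations through a function $Z(P)$. In cases (A) and (C), take $Z(P)=P$. In case (B), fix $\Lambda\ge1$ and a smooth cutoff $\chi$ equal to $1$ on $(-\infty,4\Lambda]$ and to $0$ on $[8\Lambda,\infty)$. Then take
$$Z(P)=Z_\Lambda(P)=\big(\chi(H(P))\,P,\ \sqrt{H(P)}\big).$$
In all cases set $g(F,P)=DZ(P)f(F,P)$.

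**Lemma 4.** *Let $\mathbb E$ denote integration against a probability measure on $\mathbb M\times SL(d)$ whose first marginal is a gradient measure with barycentre $A$. Assume that $g$ is integrable and that*

* *in cases (A) and (C), $P$ lies almost surely in a compact set $K$;*
* *in case (C), also $|F|\le L$ almost surely;*
* *in case (B), $\mathbb EH\le\Lambda$.*

*Put*
$$\bar Z=\mathbb EZ,\qquad a=\mathbb E|Z-\bar Z|^2,\qquad\delta=\mathbb E[\Psi(F,P)-\Psi(A,P)].$$
*Then*
$$\mathbb E\big[(Z-\bar Z)\cdot g\big]\le C_1\delta+C_2\langle A\rangle^qa,\tag{11}$$
*where $C_1,C_2>0$ depend only on the data and on $K$ or $\Lambda$. If $a=0$, then $P$ is almost surely constant.*

*Proof.* **A reference point.** In cases (A) and (C), let $P_*$ minimize $|Z-\bar Z|$ over $K$. In case (B), minimize over the compact set $\{H\le2\Lambda\}\subset SL(d)$, which has probability at least $1/2$. In all cases $|Z(P_*)-\bar Z|^2\le2a$. Hence
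$$\rho(P):=|Z(P)-Z(P_*)|^2\quad\text{satisfies}\quad\mathbb E\rho\le3a .$$
In case (B), the definition of $Z$ gives
$$\rho\ge|P-P_*|^2\ \text{ if }H(P)\le4\Lambda,\qquad\rho\ge(1-2^{-1/2})^2H(P)\ \text{ otherwise}.\tag{12}$$
Thus $a=0$ forces $P=P_*$ in all cases.

Let $b=\mathbb E\,\omega_A(F-A)$. Inequality (11) follows from the two estimates
$$c\,b\le\delta+C\langle A\rangle^qa,\tag{13}$$
$$\mathbb E[(Z-\bar Z)\cdot g]\le C\big(b+\langle A\rangle^qa\big).\tag{14}$$

**Proof of (13) in cases (A) and (C).** With the constants of Lemma 3, define
$$\theta(B)=\min_{P\in K}\Big[W((A+B)P^{-1})-W(AP^{-1})+C\langle A\rangle^p|P-P_*|^2\Big]-c\,\omega_A(B).$$
This function is continuous with $p$-growth. Apply Lemma 3 with a measurable pointwise minimizer $P(x)$. This gives $\int\theta(\nabla u)\ge0$ for every periodic Lipschitz $u$. By the definition of a gradient measure, $\mathbb E\theta(F-A)\ge0$, which implies (13).

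**Proof of (13) in case (B).** Write $Q=P^{-1}$ and $Q_*=P_*^{-1}$. Quasiconvexity and (5) give
$$\mathbb E[W(FQ_*)-W(AQ_*)]\ge0,\qquad\mathbb E[\langle F\rangle^q-\langle A\rangle^q]\ge cb .$$
By (12) and the lower bound on $H$,
$$(1+|Q|+|Q_*|)^{2p-2}|Q-Q_*|^2\le C\rho .$$
Since $q\ge2p$, the right side of (6) is at most $\varepsilon\,\omega_A(F-A)+C_\varepsilon\rho$. Thus $\delta\ge(c\eta-\varepsilon)b-3C_\varepsilon a$. Take $\varepsilon=c\eta/2$.

**Proof of (14).** Since $Z-\bar Z$ has mean zero, we may subtract the constant $g(A,P_*)$. It then suffices to prove
$$(Z-\bar Z)\cdot\big(g(F,P)-g(A,P_*)\big)\le C\omega_A(F-A)+C\langle A\rangle^q\big(|Z-\bar Z|^2+\rho\big).\tag{15}$$
In case (B), put $K=\{H\le8\Lambda\}$. For $P\in K$, in all cases, $g$ obeys the bound (7), $|Z-\bar Z|\le C$, and $|P-P_*|^2\le C\rho$. Young's inequality gives (15).

It remains to treat case (B) with $H(P)>8\Lambda$. There
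$$g(F,P)=\Big(0,\ \frac{DH:f}{2\sqrt H}\Big),$$
and the last component of $Z-\bar Z$ lies in $[0,\sqrt H]$. Also $|Z-\bar Z|\le C\sqrt H$. By (8), the left side of (15) is at most
$$C(|F|^{2pm}+H)+C\sqrt H\,\langle A\rangle^q\le C|F-A|^q+C\langle A\rangle^qH .$$
Since $H\le C\rho$ by (12), this proves (15). ∎

## 4. Sequences of minimizers

In both lemmas of this section, assume that $t_n\to t$, that $(P_n)$ is controlled, that $y_n\in\mathcal M(t_n,P_n)$, and that $y_n\rightharpoonup y$ in $W^{1,q}$.

**Lemma 5.** *Suppose $(\nabla y_n,P_n)$ generates $\nu_x$, and put*
$$\delta(x)=\int\big[\Psi(F,P)-\Psi(\nabla y(x),P)\big]\,d\nu_x(F,P).$$
*Then $\delta\le0$ a.e. in cases (A) and (B), and $\int_\Omega\delta\le0$ in case (C).*

*Proof.* In case (C), pass to the limit in $I(t_n,y_n,P_n)\le I(t_n,y,P_n)$, using (Y1) and the lower semicontinuity of $\Phi$.

In cases (A) and (B), let $U\subset\Omega$ be measurable and take $v_n$ from (Y2). Then $v_n\to y$ in $L^q$. Choose $\zeta_n\in C_c^\infty(\Omega;[0,1])$ converging a.e. to $1_{\Omega\setminus U}$, so slowly that $\|\nabla\zeta_n\|_\infty\|v_n-y\|_q\to0$. The maps
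$$z_n=y+\zeta_n(v_n-y)\in\mathcal Y$$
converge weakly to $y$, and $|\nabla z_n|^q$ is equi-integrable. In measure, $\nabla z_n-\nabla y\to0$ on $U$ and $\nabla z_n-\nabla y_n\to0$ off $U$.

Now pass to the limit in $I(t_n,y_n,P_n)\le I(t_n,z_n,P_n)$. The load terms have the same limit, so (Y1) gives
$$\int_\Omega\!\int\Psi\,d\nu_x\,dx\le\int_{\Omega\setminus U}\!\int\Psi\,d\nu_x\,dx+\int_U\!\int\Psi(\nabla y(x),P)\,d\nu_x\,dx .$$
Thus $\int_U\delta\le0$ for every $U$. ∎

**Lemma 6.** *If $P_n\to P$ in measure, then $y\in\mathcal M(t,P)$, $\nabla y_n\to\nabla y$ in measure, and $I(t_n,y_n,P_n)\to I(t,y,P)$.*

*Proof.* Consider any subsequence along which $\nabla y_n$ generates a Young measure $\mu_x$, so that $\nu_x$ is the product of $\mu_x$ and the Dirac mass at $P(x)$. The function $\Psi(\cdot,P(x))$ is the sum of a quasiconvex and a strictly convex function. Hence $\delta(x)\ge0$, with equality only if $\mu_x$ is a Dirac mass. For every $z\in\mathcal Y$,
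$$I(t,z,P)=\lim I(t_n,z,P_n)\ge\limsup I(t_n,y_n,P_n)\ge\liminf I(t_n,y_n,P_n)\ge I(t,y,P)+\int_\Omega\delta .$$
So $y$ is a minimizer. Taking $z=y$ gives $\delta=0$ and the convergence of the energies. ∎

## 5. Proof of Theorem 1

### Step 1. Approximation

Let $\tau_k=kT/n$ and $P_n(0)=P_0$. At time $\tau_k$ choose $y_n(\tau_k)\in\mathcal M(\tau_k,P_n(\tau_k))$. Keep $y_n$ constant on $[\tau_k,\tau_{k+1})$, and on that interval solve
$$\dot P_n=f(\nabla y_n,P_n)$$
for a.e. $x$. The right side is locally Lipschitz in $P_n$, and the flow preserves the determinant because $G$ is trace-free.

If $G$ is bounded, then $|P_n^{-1}|\le e^{CT}|P_0^{-1}|$. Under polynomial hardening, (8) gives
$$\sup_{s\le t}|P_n^{-1}(s,x)|^{2pm}\le C\sup_{s\le t}H(P_n(s,x))\le C\Big(1+\int_0^t|\nabla y_n(s,x)|^{2pm}\,ds\Big).\tag{16}$$
These bounds exclude blow-up. In cases (A) and (C) they confine $P_n$ to a fixed compact set. In case (B) they give $P_n^{-1}(\tau_{k+1})\in L^q$. So the scheme is well defined.

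Put $\Sigma_n=\Sigma(\nabla y_n,P_n)$ and $V_n=G(\Sigma_n)$. Between nodes,
$$\partial_t\Psi(\nabla y_n,P_n)=-\Sigma_n:V_n=-R(V_n)-R^*(\Sigma_n)\le0 .$$
At the nodes the energy does not increase. Therefore
$$I(t,y_n(t),P_n(t))+\int_0^t\Big[\int_\Omega \big(R(V_n)+R^*(\Sigma_n)\big)\,dx+\dot\ell\,y_n\Big]ds\le\min I(0,\cdot,P_0).\tag{17}$$

Coercivity and Gronwall's lemma bound $y_n(t)$ in $W^{1,q}$, uniformly in $n$ and $t$. In case (B), (16) and Jensen's inequality then bound $\sup_t|P_n^{-1}(t,\cdot)|$ in $L^q$. Hence the family $\{P_n(t)\}$ is controlled. Moreover, $P_n$, $\dot P_n$ and $V_n$ are bounded in $L^\infty(0,T;L^4)$. In cases (A) and (C) they are uniformly bounded.

### Step 2. Strong convergence of the plastic strain

In cases (A) and (C), let $E=\Omega$. In case (B), $\sup_tH(P_n(t))$ is bounded in $L^2$, and we pass to a subsequence with weak limit $h$. For $\Lambda\in\mathbb N$ we then take $Z=Z_\Lambda$ and $E=\{h\le\Lambda\}$.

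The functions $Z_n=Z(P_n)$ and $\partial_tZ_n=g(\nabla y_n,P_n)$ are bounded in $L^\infty(0,T;L^4)$. Apply the Arzelà–Ascoli theorem in the weak topologies and diagonalize in $\Lambda$. Along one subsequence, for every $t$,
$$P_n(t)\rightharpoonup P(t),\quad Z_n(t)\rightharpoonup\bar Z(t)\ \text{ in }L^4,\qquad|Z_n(t)-\bar Z(t)|^2\rightharpoonup a(t)\ \text{ in }L^2 .$$
The limits are Lipschitz in time with values in these spaces, and the time derivatives converge weakly in space-time. Also $a\ge0$ and $a(0)=0$.

Let $\varphi\ge0$ be a bounded measurable function on $(0,T)\times\Omega$ that vanishes for $x\notin E$. In case (C), assume that $\varphi$ is independent of $x$. Set
$$k_n(t)=\int_\Omega\varphi\,(Z_n-\bar Z)\cdot g(\nabla y_n,P_n)\,dx .$$
These functions are uniformly bounded. Since $\iint\varphi\,(Z_n-\bar Z)\cdot\partial_t\bar Z\to0$, Fatou's lemma gives
$$\iint\varphi\,\partial_ta=2\lim_n\int_0^Tk_n\,dt\le2\int_0^T\limsup_nk_n(t)\,dt .\tag{18}$$

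Fix $t$. Choose a subsequence that realizes this upper limit, along which $y_n(t)\rightharpoonup\bar y$ and $(\nabla y_n(t),P_n(t))$ generates a Young measure $\nu_x$. Under $\nu_x$, the function $Z$ has mean $\bar Z(t,x)$ and variance $a(t,x)$, and $g$ is integrable. In case (B), also $\int H\,d\nu_x\le h(x)$. So Lemma 4 applies for a.e. $x\in E$.

Let $t_n$ be the last node not exceeding $t$. Then $y_n(t)\in\mathcal M(t_n,P_n(t_n))$ and $P_n(t_n)-P_n(t)\to0$ in $L^2$. So Lemma 5 applies to $\nu$, and $\int_\Omega\varphi(t)\delta\le0$. By (Y1) and (11),
$$\limsup_nk_n(t)\le C_2\int_\Omega\varphi(t)\,a(t)\,\langle\nabla\bar y\rangle^q\,dx .\tag{19}$$
The map $\bar y$ depends on $t$ and $\varphi$. We use only its uniform bounds.

*Cases (A) and (B).* Take $\varphi=1_{(0,s)\times E}/(a+\varepsilon)$. Then $\varphi a\le1$, so the right side of (19) is bounded independently of $t$ and $\varepsilon$. By (18),
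$$\int_E\log\Big(1+\frac{a(s,x)}\varepsilon\Big)dx\le C .$$
Letting $\varepsilon\to0$ gives $a(s)=0$ a.e. on $E$.

*Case (C).* Take $\varphi=1_{(0,s)}$. Since $|\nabla\bar y|\le L$, we get $\int_\Omega a(s)\le C\int_0^s\int_\Omega a$. Hence $a=0$.

In case (B), the sets $E$ exhaust $\Omega$ as $\Lambda\to\infty$. In all cases, the last assertion of Lemma 4 now shows that every Young measure generated by a subsequence of $P_n(t)$ consists of Dirac masses. They are located at the weak limit $P(t,x)$. Together with the $L^4$ bound, this gives
$$P_n(t)\to P(t)\quad\text{strongly in }L^2\text{ for every }t .\tag{20}$$
In particular $\det P=1$, and $\{P(t)\}$ is controlled. Along a further subsequence $V_n\rightharpoonup V$ in $L^2((0,T)\times\Omega)$. Then $\operatorname{tr}V=0$ and $\dot P=VP$.

### Step 3. Choice of the deformation

The $y_n$ may oscillate in time between different minimizers. We therefore select $y(t)$ among the minimizers of the limit problem.

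Take a large closed ball of $W^{1,q}$ with its weak topology, which is compact and metrizable. By Lemma 6, the set
$$\Gamma=\{(t,z):z\in\mathcal M(t,P(t))\}$$
is compact. By Lemma 6 and Fatou's lemma, the function
$$j(t,z)=\int_\Omega R^*(\Sigma(\nabla z,P(t)))\,dx+\dot\ell(t)z$$
is lower semicontinuous on $\Gamma$.

A lower semicontinuous function on a closed subset of a product of compact metric spaces has a Borel selection of minimizers on the fibres [BS, Proposition 7.33]. So there is a Borel map $t\mapsto y(t)\in\mathcal M(t,P(t))$ that minimizes $j(t,\cdot)$. It is strongly measurable by Pettis' theorem, and it satisfies (1).

For fixed $t$, every subsequence of $y_n(t)$ has a further subsequence whose gradients converge in measure to the gradient of an element of $\mathcal M(t,P(t))$. This follows from (20) and Lemma 6. Hence
$$\liminf_n\Big[\int_\Omega R^*(\Sigma_n(t))\,dx+\dot\ell(t)y_n(t)\Big]\ge j(t,y(t)).$$

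Write $e(t)=\min I(t,\cdot,P(t))$ and $\Sigma=\Sigma(\nabla y,P)$. Pass to the limit in (17) at time $T$, using Lemma 6, Fatou's lemma and the convexity of $R$:
$$e(T)+\int_0^T\Big[\int_\Omega \big(R(V)+R^*(\Sigma)\big)\,dx+\dot\ell\,y\Big]dt\le e(0).\tag{21}$$

### Step 4. The flow rule

For $z$ in a bounded subset of $W^{1,q}$, put $P_\theta=P(t)+\theta(P(s)-P(t))$. Then
$$\int_\Omega\big[\Psi(\nabla z,P(s))-\Psi(\nabla z,P(t))\big]dx=\int_0^1\!\!\int_\Omega\partial_P\Psi(\nabla z,P_\theta):(P(s)-P(t))\,dx\,d\theta .\tag{22}$$
In cases (A) and (C), the first factor is at most $C\langle\nabla z\rangle^p$, and $\|P(s)-P(t)\|_\infty\le C|s-t|$. In case (B), the first factor is bounded in $L^4$, and $\|P(s)-P(t)\|_2\le C|s-t|$. Comparing minimizers at the two times shows that $e$ is Lipschitz.

For a.e. $t$, the function $e$ is differentiable and $P$ is differentiable in $L^2$ with derivative $V(t)P(t)$. Fix such a $t$ and divide (22) by $s-t$. We may let $s\to t$, by dominated convergence in cases (A) and (C) and by Vitali's theorem in case (B). Thus $s\mapsto I(s,y(t),P(s))$ is differentiable at $s=t$.

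This function lies above $e$ and touches it at $t$, so the two derivatives agree:
$$e'(t)=-\int_\Omega\Sigma:V\,dx-\dot\ell(t)y(t).\tag{23}$$
Integrating (23) gives (3). Inserting it in (21) gives
$$\int_0^T\!\!\int_\Omega \big(R(V)+R^*(\Sigma)-\Sigma:V\big)\le0 .$$
The integrand is nonnegative and vanishes exactly where $V=G(\Sigma)$. This proves (2), and with it Theorem 1. ∎

## 6. Proof of Theorem 2

The notation of this section is independent of Sections 2–5. At $t=1$, an infinitely fine laminate becomes exactly as favourable as the elastic state. For $t>1$, global stability would force a jump to this laminate, but it is not attained.

### Step 1. The densities

Split $F=F^++F^-$ orthogonally into its conformal and anticonformal parts, and put $r=|F^+|/\sqrt2$. Then
$$|F|^2=2r^2+|F^-|^2,\qquad\det F=r^2-\tfrac12|F^-|^2 .$$
Define the $C^{1,1}$ function
$$\phi(r)=\begin{cases}\frac13-\frac12r^2,&0\le r\le\frac23,\\ (r-1)^2,&r\ge\frac23,\end{cases}$$
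and set
$$W_0(F)=\phi(r)+\tfrac12|F^-|^2,\qquad W(F)=W_0(F)+(|F|^2-9)_+^2,$$
$$H(P)=\tfrac{29}{40}|P-\mathrm{Id}|^2+(|P-\mathrm{Id}|^2-4)_+^3 .$$
For $r\ge2/3$ we have $W_0=\frac12\operatorname{dist}^2(\cdot,SO(2))$. The function $W$ is frame-indifferent and isotropic, and it vanishes exactly on $SO(2)$. Moreover,
$$W(F)+\tfrac34\det F=\big[\phi(r)+\tfrac12r^2\big]+\big[\tfrac18|F|^2+(|F|^2-9)_+^2\big].$$
The first bracket is convex and nondecreasing in $r$, hence convex in $F$. The second has Hessian at least $c\langle F\rangle^2$. So $W-c'\langle\cdot\rangle^4$ is polyconvex for small $c'>0$, and (W) holds with $p=4$.

### Step 2. The critical integrand

Let
$$J(F,\gamma)=W(FP_\gamma^{-1})+H(P_\gamma)+\tfrac15|\gamma|-F_{22}+\tfrac32 .$$
Put $F_e=FP_\gamma^{-1}$, $\mu=\sqrt{1+\gamma^2}$ and $S=e_2\otimes(\gamma e_1+e_2)$. Then $F_{22}=S:F_e$ and $|S^\pm|=\mu/\sqrt2$. Let $r=|F_e^+|/\sqrt2$, and let $\vartheta$ be the angle between $F_e^+$ and $S^+$. Then
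$$W_0(F_e)-S:F_e+\mu+\tfrac{\mu^2}2=\big[\phi(r)-\mu(r-1)+\tfrac{\mu^2}4\big]+\mu r(1-\cos\vartheta)+\tfrac12|F_e^--S^-|^2 .\tag{24}$$
The bracket equals $(r-1-\mu/2)^2$ for $r\ge2/3$ and is positive otherwise. So (24) is nonnegative and vanishes only at $F_e=2S^+/\mu+S$, that is, at
$$F=F_\gamma:=\begin{pmatrix}1/\mu&0\\ \gamma(1+1/\mu)&\mu+\mu^2\end{pmatrix}.$$
This minimum is quadratically nondegenerate, locally uniformly in $\gamma$.

The function $J$ is the sum of (24), the two nonnegative higher-order terms in $W$ and $H$, and
$$k(\gamma)=\tfrac9{40}\gamma^2+\tfrac15|\gamma|+1-\sqrt{1+\gamma^2}.$$
The identity
$$\big(\tfrac9{40}z^2+\tfrac15z+1\big)^2-(1+z^2)=\tfrac1{1600}\,z\,(3z-4)^2(9z+40)$$
shows that $k\ge0$. Its zeros are $0$, where it grows linearly, and $\pm4/3$, where it grows quadratically. At these zeros the higher-order terms vanish, because $|\gamma|<2$ and $|F_e|^2=2+2\mu+\mu^2<9$.

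Thus $J\ge0$, and its zeros are the points $(A_\sigma,\frac43\sigma)$ for $\sigma\in\{0,\pm1\}$, where
$$A_0=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad A_{\pm1}=\begin{pmatrix}3/5&0\\\pm32/15&40/9\end{pmatrix}.$$
Since $2|F|^2\le|F_e|^4+|P_\gamma|^4$, we also have $J\ge c(|F|^2+\gamma^2)-C$. Combining this with the behaviour near the zeros, there is a Borel choice of $\sigma=\sigma(F,\gamma)$ such that
$$J(F,\gamma)\ge c\Big(|F-A_\sigma|^2+|\gamma-\tfrac43\sigma|^2+(1-|\sigma|)\,|\gamma|\Big).\tag{25}$$

For $0\le t\le1$, apply (24) with $tS$ and $t\mu$ in place of $S$ and $\mu$. This gives
$$\mathcal E(t,y,\gamma)+\tfrac15\|\gamma\|_1\ge-t-\tfrac12t^2+\int_\Omega k(\gamma).$$
The elastic evolution has energy $-t-\frac12t^2$ and $\int_\Omega\partial_2y_2=1+t$. So it satisfies (S) and (E) on $[0,1]$.

### Step 3. Rigidity

**Lemma 7.** *Let $\sigma,\sigma_n:\Omega\to\{0,\pm1\}$ be measurable and let $y,y_n\in H^1(\Omega;\mathbb R^2)$.*

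*(i) If $\nabla y_n-A_{\sigma_n}\to0$ in $L^2$ and $|\sigma_n|\overset*\rightharpoonup\theta$, then $\theta\equiv0$ or $\theta\equiv1$.*

*(ii) If $\int_\Omega|\sigma|\le\frac18$, then $\int_\Omega|\sigma|\le C\int_\Omega|\nabla y-A_\sigma|^2$.*

*Proof.* (i) Up to constants and a subsequence, $u_n=y_n-A_0x$ converges weakly in $H^1$ to a Lipschitz map $u$ with
$$\partial_1u_1=-\tfrac25\theta,\qquad\partial_2u_1=0,\qquad\partial_2u_2=\tfrac{22}9\theta .$$
We have $\det\nabla u_n+\frac{44}{45}|\sigma_n|\to0$ in $L^1$, while $\det\nabla u=-\frac{44}{45}\theta^2$. Distributional continuity of the determinant gives $\theta=\theta^2$.

The first two equations show that $\theta$ depends only on $x_1$. The third then gives $\frac{22}9\theta(x_1)=u_2(x_1,1)-u_2(x_1,0)$, which is continuous in $x_1$. Hence $\theta$ is constant.

(ii) By (i), a contradiction argument and scaling, there is $c_0>0$ such that
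$$\int_Q|\nabla y-A_\sigma|^2\ge c_0|Q|$$
on every axis-parallel square $Q\subset\Omega$ on which the mean of $|\sigma|$ lies in $[\frac18,\frac12]$. Consider the maximal dyadic squares on which this mean exceeds $\frac18$. They are disjoint and cover $\{\sigma\ne0\}$ up to a null set. On each of them the mean is at most $\frac12$, because on its parent it is at most $\frac18$. Summing over these squares proves (ii). ∎

### Step 4. A solution would stay close to the elastic state

Suppose that a trajectory on $[1,1+\varepsilon]$ starts at $(A_0x,0)$ and satisfies (S), and (E) with "$\le$". Parametrize it by $s=t-1$, and put
$$D(s)=\int_\Omega J(\nabla y(s),\gamma(s)),\qquad w(s)=\int_\Omega(\partial_2y_2(s)-2).$$
For every state,
$$\mathcal E(1+s,y,\gamma)+\tfrac15\|\gamma\|_1=\int_\Omega J(\nabla y,\gamma)-\tfrac32-s\int_\Omega\partial_2y_2 .\tag{26}$$
The variation of $\gamma$ up to time $s$ is at least $\|\gamma(s)\|_1$. So (E) implies
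$$D(s)\le s\,w(s)-\int_0^sw .\tag{27}$$
By (25), $y(s)\in H^1$ and $|w|\le C(1+D)$. Since $w$ is integrable, (27) gives $D(s)\to0$ as $s\downarrow0$.

The variation of $\gamma$ is finite, so $\gamma(s)$ has a strong $L^1$ limit as $s\downarrow0$. Put $\sigma(s)=\sigma(\nabla y(s),\gamma(s))$. By (25), $\sigma(s)$ converges in $L^1$ to some $\sigma_*:\Omega\to\{0,\pm1\}$. By (25) and the boundary conditions, $y(s)\to y_*$ in $H^1$ with $\nabla y_*=A_{\sigma_*}$.

By Lemma 7(i), either $|\sigma_*|\equiv0$ or $|\sigma_*|\equiv1$. In the second case $\partial_2y_{*2}=\frac{40}9$, and the boundary condition gives $y_{*2}=\frac{40}9x_2$. This contradicts $|\partial_1y_{*2}|=\frac{32}{15}$. Therefore $\sigma_*=0$.

It follows that $w(s)\to0$, and then (27) gives $D(s)=o(s)$. By (25) we have $|\gamma|\le C(J+|\sigma|)$. For small $s$, Lemma 7(ii) applies and yields
$$\|\gamma(s)\|_1\le CD(s)=o(s).\tag{28}$$

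### Step 5. Contradiction with stability

Let $\xi(z)=\operatorname{dist}(z,\mathbb Z)$. Consider the admissible states
$$\hat y_n=\Big(\tfrac35x_1,\ \tfrac{40}9x_2+\tfrac{32}{15n}\min\{1,nx_2\}\,\xi(nx_1)\Big),\qquad\hat\gamma_n=\tfrac43\,\xi'(nx_1).$$
The fields $\nabla\hat y_n$ and $\hat\gamma_n$ are uniformly bounded, and $J(\nabla\hat y_n,\hat\gamma_n)=0$ for $x_2>1/n$. Hence
$$\int_\Omega J(\nabla\hat y_n,\hat\gamma_n)\to0,\qquad\int_\Omega\partial_2(\hat y_n)_2\to\tfrac{40}9 .$$
Use these states in (S), together with $\|\hat\gamma_n-\gamma(s)\|_1\le\|\hat\gamma_n\|_1+\|\gamma(s)\|_1$. By (26), letting $n\to\infty$ gives
$$D(s)-s\,(w(s)+2)\le-\tfrac{40}9s+\tfrac25\|\gamma(s)\|_1 .$$
Since $D\ge0$ and $w(s)\to0$, estimate (28) now gives
$$\tfrac{22}9\,s\le s\,w(s)+\tfrac25\|\gamma(s)\|_1=o(s).$$
This is impossible, and Theorem 2 is proved. ∎
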